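\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \textit{#2:}}

\title{Strong Convergence in the Nonlocal Approximation of\\ Entropy Solutions of Scalar Conservation Laws}
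\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keimer and Pflug showed that entropy solutions of scalar conservation laws on $\R$ are weak-star limits of nonlocal conservation laws whose velocity depends on a left and a right average of the density. We prove strong convergence, for bounded data and without genuine nonlinearity. For rescaled monotone kernels with a moment of order greater than one, the velocities always converge in $L^1_\loc$. The densities also converge if the velocity splitting is nondegenerate, which can be arranged for every flux, and the derivatives of the kernels are not purely singular. In the one-sided traffic model, the nonlocal term converges strongly for every rescaled monotone kernel and every nonincreasing Lipschitz velocity. Under the original hypotheses alone, we show that strong convergence can fail for both density and velocity. Under those hypotheses we prove an $L^1$ contraction principle up to oscillations at the scale of the kernels, and a convergence rate for the primitives that holds for all fluxes and is optimal for every sequence of kernels.
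\end{abstract}

\noindent\textbf{Keywords:} nonlocal conservation laws, singular limit, strong convergence, truncated variation, convergence rate

\section{Introduction and Problem Statement}
We study in which topology the entropy solution $q$ of
\begin{equation}\label{eq:local}
\partial_tq+\partial_xf(q)=0\quad\text{on }(0,T)\times\R,\qquad q(0,\cdot)=q_0\in L^\infty(\R;\R_{\ge0}),
\end{equation}
is approximated by the solutions $q^k$ of
\begin{equation}\label{eq:nonlocal}
\begin{gathered}
\partial_tq^k+\partial_x(q^kv^k)=0,\qquad q^k(0,\cdot)=q_0,\qquad v^k=V(W^k_-,W^k_+),\\
W^k_\pm(t,x)=\int_0^\infty\gamma^k_\pm(z)\,q^k(t,x\pm z)\dd z .
\end{gathered}
\end{equation}
The kernels $\gamma^k_\pm$ are nonincreasing probability densities on $(0,\infty)$ that concentrate at the origin. The function $V$ is nondecreasing in its first argument and nonincreasing in its second, and $f(s)=s\tilde V(s)$ with $\tilde V(s):=V(s,s)$. Keimer and Pflug \cite{KP} introduced this approximation. They observed that every locally Lipschitz $\tilde V$ has such a splitting, for instance
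\begin{equation}\label{eq:LF}
V(a,b)=\tilde V\big(\tfrac{a+b}2\big)+\kappa(a-b)\qquad\text{with $\kappa>0$ large}
\end{equation}
on the range of the data. Their main theorem states that $q^k$ and $W^k_\pm$ converge to $q$ weak-star in $L^\infty$.

Weak-star convergence does not exclude persistent oscillations. We obtain the following results on them.
\begin{enumerate}
\item For rescaled kernels with a moment of order greater than one,
\[
v^k\to\tilde V(q)\quad\text{in }L^1_\loc([0,T]\times\R)
\]
for every $V$. If in addition $\partial_1V-\partial_2V$ is positive and bounded away from zero near the diagonal, as in \eqref{eq:LF}, and each kernel has a negative derivative on a set of positive measure, then
\[
q^k,\ W^k_-,\ W^k_+\to q\quad\text{in }L^1_\loc([0,T]\times\R).
\]
Thus the approximation principle holds in the strong topology for every flux and datum considered in \cite{KP}.
\item If $V$ depends only on $W_+^k$, then $W^k_+\to q$ in $C([0,T];L^1_\loc(\R))$ for every rescaled kernel, with no further hypothesis.
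\item Under exactly the hypotheses of \cite{KP}, averages of $q^k$ over shrinking windows that are long compared with the range of the kernels converge strongly. The primitives converge at an optimal rate for every flux.
\item Under exactly the hypotheses of \cite{KP}, neither $q^k$ nor $v^k$ need converge strongly.
\end{enumerate}

\subsection{Earlier Results on the Singular Limit}
Without monotonicity conditions, the singular limit may fail \cite{CCS}. The positive results closest to ours fall into three groups.

\textbf{Total variation estimates} apply to the one-sided model $V(a,b)=U(b)$ with $U'\le0$. They cover monotone data \cite{KP19}, the exponential kernel \cite{BS,CCDKP}, and convex kernels with $BV$ data \cite{CCMS}. Without convexity of the kernel, the total variation of $W^k_+$ can increase \cite{CCMS}. De Nitti and Huang \cite{DH} deduced strong convergence of the density from that of $W^k_+$ for a class of convex kernels. For the exponential kernel and special velocities, Ole\u{\i}nik-type estimates allow bounded data \cite{Ol,BenPorat}.

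\textbf{Compensated compactness} was applied to the one-sided model by Coclite, De Nitti, and Huang \cite{CDH}. For data in $L^1\cap L^\infty$ and a flux that is affine on no interval, they proved strong convergence of $W^k_+$ in two cases: the kernel has a nonzero derivative a.e.\ on the half-line, or the kernel is constant on its support and $U(b)=1-b$. For the exponential kernel they also obtained convergence of the density. Our second result removes these restrictions on the datum, flux, and kernel.

\textbf{The Hamilton--Jacobi (HJ) approach} of \cite{KP} treats the two-sided model, and hence nonmonotone $\tilde V$. Besides weak-star convergence, \cite{KP} gives for convex or concave $f$ a rate for the primitives, namely the square root of the truncated first moments of the kernels. We know of no earlier strong convergence theorem for the general two-sided model.

We follow \cite{KP} in working with primitives. The new ingredient is a family of Lyapunov functionals obtained by maximizing over finite collections of intervals. The simplest is the truncated variation of {\L}ochowski \cite{Lo}. Another combines it with the concave moduli of two-point maximum principles, as in \cite{IL,KNV}. We describe the oscillations at the kernel scale by a probability measure on blow-ups, an idea taken from Alberti and M\"uller \cite{AM}. The rate estimate is of the type introduced by Crandall and Lions \cite{CL}, and the one-sided result uses the entropy dissipation found in \cite{CCMS,CDH}.

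\subsection{Outline of the Manuscript}
The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:limit}, and the one-sided model is treated in Section~\ref{sec:onesided}. Section~\ref{sec:sharp} contains the lower bound for the rate, the counterexamples, and the cases left open. In preparation, Section~\ref{sec:wp} recalls well-posedness and proves a comparison principle. Section~\ref{sec:HJ} establishes the rate and the contraction principle for arbitrary sequences of kernels.

\section{Existence, Uniqueness, and Comparison}\label{sec:wp}
The following hypotheses are those of \cite{KP}, with the downstream kernel reflected to $(0,\infty)$. They are in force throughout.

\begin{ass}[datum, velocity, and kernels]\label{ass:general}\leavevmode
\begin{enumerate}
\item $q_0\in L^\infty(\R)$ and $0\le q_0\le M$, where $M>0$. The essential bounds of $q_0$ are denoted by $q_{\min}$ and $q_{\max}$.
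\item $V$ is locally Lipschitz, $\partial_1V\ge0\ge\partial_2V$, and $f(s)=sV(s,s)$.
\item Each $\gamma^k_\pm:(0,\infty)\to[0,\infty)$ is bounded, nonincreasing, and has integral one, and $\gamma^k_\pm\to\delta_0$ in $\mathcal D'(\R)$.
\end{enumerate}
\end{ass}

\begin{theo}[well-posedness]\label{thm:wp}
For every $T>0$, problem \eqref{eq:nonlocal} has a unique weak solution $q^k\in C([0,T];L^1_\loc(\R))\cap L^\infty$, and $q_{\min}\le q^k\le q_{\max}$. The entropy solution of \eqref{eq:local} is $q=\partial_xQ$, where $Q$ is the Lipschitz viscosity solution of
\[
\partial_tQ+f(\partial_xQ)=0,\qquad Q(0,x)=Q_0(x):=\int_0^xq_0 .
\]
\end{theo}
\begin{proof}
See \cite[Thms.~2.2, 3.2, and 3.3]{KP}, and also \cite{KP17,KR}.
\end{proof}

We also use the $L^1$ contraction property and the finite speed of propagation of \eqref{eq:local}. Only the values of $V$ on $[0,M]^2$ matter. Composing with the projection onto this square, we assume that $V$ is bounded and $L$-Lipschitz in each variable on $\R^2$.

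\begin{notation}[operators and length scales]
Put $\Lambda=LM$ and $y^+=\max\{y,0\}$. For kernels $\gamma_\pm$, let $\mu_\pm$ be the finite measures on $(0,\infty)$ with $\gamma_\pm(z)=\mu_\pm((z,\infty))$ a.e., and let $|\mu_\pm|$ be their masses. Define
\begin{gather*}
A_\pm w(x)=\int\big(w(x\pm z)-w(x)\big)\dd\mu_\pm(z),\qquad
\cA w=\Lambda\big((A_-w)^++(A_+w)^+\big),\\
\Gamma(r)=\int_r^\infty(\gamma_-+\gamma_+)\dd z=\int(z-r)^+\dd(\mu_-+\mu_+)(z).
\end{gather*}
The operator $\cA$ is subadditive. For $W_\pm[g](x)=\int_0^\infty\gamma_\pm(z)g(x\pm z)\dd z$, Fubini's theorem gives
\[
W_\pm[\partial_xw]=\pm A_\pm w,\qquad \partial_xW_\pm[g]=\pm A_\pm g
\]
for Lipschitz $w$ and bounded $g$. With $\Gamma_k$ the function belonging to $\gamma^k_\pm$, define $r_k,\ell_k>0$ by
\begin{equation}\label{eq:scales}
r_k=\Gamma_k(r_k),\qquad
\ell_k^2=\int_0^{\ell_k}\Gamma_k=\int_0^\infty\min\{z,\ell_k\}(\gamma^k_-+\gamma^k_+)\dd z .
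\end{equation}
Then $r_k\le\ell_k\to0$. For compactly supported kernels rescaled to length $\eps_k$, we have $r_k\asymp\eps_k$ and $\ell_k\asymp\sqrt{\eps_k}$.
\end{notation}

Call a Lipschitz function $P(t,x)$ \emph{admissible} if $0\le\partial_xP\le M$, and set $v[P]=V(-A_-P,A_+P)$. This function is bounded and Lipschitz. An admissible $P$ is a \emph{solution} if
\begin{equation}\label{eq:HJ}
\partial_tP+v[P]\,\partial_xP=0\quad\text{a.e.}
\end{equation}
Subsolutions and supersolutions satisfy \eqref{eq:HJ} with $\le$ and $\ge$, respectively. The primitive $Q^k$ defined by $\partial_xQ^k=q^k$, $\partial_tQ^k=-q^kv^k$, and $Q^k(0,\cdot)=Q_0$ is a solution for the kernels $\gamma^k_\pm$. Locally uniform limits of solutions with fixed kernels are solutions, because their velocities converge locally uniformly.

The \emph{characteristics} of a solution $P$ are the curves $\dot X=v(t,X)$ with $v=v[P]$. Their flow is bi-Lipschitz. Suppose that $w$ is Lipschitz, $g$ is continuous, and $\partial_tw+v\partial_xw\le g$ a.e. Then $\frac{\mathrm d}{\mathrm dt}w(t,X)\le g(t,X)$ holds in integrated form along almost every characteristic, and by continuity along all of them. In particular, $P$ is constant along its characteristics.

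\begin{lem}[comparison and localization]\label{lem:comp}
Let $P$ be a solution on $[0,T]\times\R$, and let $v=v[P]$.
\begin{enumerate}[label=(\roman*)]
\item If $w=P-R$ with a supersolution $R$, or $w=R-P$ with a subsolution $R$, then
\begin{equation}\label{eq:diff}
\partial_tw+v\,\partial_xw\le\cA w\quad\text{a.e.}
\end{equation}
\item A Lipschitz function $w$ that satisfies \eqref{eq:diff} and $w(0,\cdot)\le0$ is nonpositive.
\item Let $c=\|V\|_\infty+3\Lambda$ and $B,d,r>0$. If a solution $\tilde P$ equals $P$ at $t=0$ for $|x|\le B+cT+d$, then
\[
|P-\tilde P|\le2Mre^{-d/r}+\Lambda MT\,\Gamma(r)\quad\text{on }[0,T]\times[-B,B].
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) In the first case, $\partial_tw+v\partial_xw\le(v[R]-v)\partial_xR$, and
\[
v[R]=V(-A_-P+A_-w,\,A_+P-A_+w)\le v+L(A_-w)^++L(A_+w)^+ .
\]
In the second case, $\partial_tw+v\partial_xw\le(v-v[R])\partial_xR$, and the same estimate applies with $P$ and $R$ interchanged.

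(ii) The function $m(t)=\sup_xw(t,x)^+$ is finite, and $\cA w\le C(m-w)$. Integration along characteristics gives $m(t)\le C\int_0^tm$. Hence $m=0$.

(iii) Let $\psi(x)=M\int_{-\infty}^x\min\{1,e^{y/r}\}\dd y$. Then $\psi\ge Mx^+$, $A_-\psi\le0$, and $A_+\psi=W_+[\psi']\le3\psi'+M\int_r^\infty\gamma_+$. With $B'=B+cT+d$, the function
\[
\Psi=\psi(x-B'+ct)+\psi(-x-B'+ct)+\Lambda M\Gamma(r)t
\]
therefore satisfies $\partial_t\Psi+v\partial_x\Psi\ge\cA\Psi$. By (i) and subadditivity, (ii) applies to $\pm(P-\tilde P)-\Psi$.
\end{proof}

\section{Estimates on the Hamilton--Jacobi Level}\label{sec:HJ}
This section uses only Assumption~\ref{ass:general}. We begin with the rate. For large $k$, \eqref{eq:scales} gives $\ell_k^2\le\int\min\{z,1\}(\gamma^k_-+\gamma^k_+)\dd z$, so the next theorem extends the rate of \cite{KP} to all fluxes. Convexity is not needed because Lemma~\ref{lem:comp} applies to inf- and sup-convolutions without mollification.

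\begin{theo}[rate of convergence for arbitrary fluxes]\label{thm:rate}
For all $k$ and $t\geq0$,
\[
\|Q^k(t,\cdot)-Q(t,\cdot)\|_{L^\infty(\R)}\le M\big(\tfrac12+\Lambda t\big)\ell_k .
\]
\end{theo}
\begin{proof}
For $\delta>0$, let
\begin{equation}\label{eq:infconv}
R(t,x)=\min_y\Big\{Q(t,x+y)+\frac{My^2}{2\delta}\Big\}.
\end{equation}
Then $R$ is admissible, $Q-M\delta/2\le R\le Q$, and $\partial_x^2R\le M/\delta$. At a point of differentiability of $R$, a translate of $Q$ plus a constant touches $R$ from above. The gradient of $R$ thus belongs to the subdifferential of $Q$ at the translated point, and so $\partial_tR+f(\partial_xR)\ge0$ a.e.

An increment of $\partial_xR$ over a distance $z>0$ is at most $M\min\{1,z/\delta\}$. The monotonicity of $V$ gives
\[
v[R]\ge\tilde V(\partial_xR)-\frac\Lambda\delta\int_0^\delta\Gamma_k .
\]
For $\delta=\ell_k$, the function $R+M(\frac12+\Lambda t)\ell_k$ is therefore a supersolution that lies above $Q_0$ at $t=0$. Lemma~\ref{lem:comp} gives the upper bound on $Q^k$. The lower bound follows in the same way from $\max_y\{Q(t,x+y)-My^2/(2\delta)\}$.
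\end{proof}

In particular, $q^k\to q$ weak-star. To see oscillations on scales below $\ell_k$, we use the following quantity.

\begin{defi}[truncated variation]
A \emph{family} is a finite, possibly empty, collection of intervals $[x_i,y_i]$ with $x_1\le y_1\le x_2\le y_2\le\cdots$. For an interval $J$ and $\lambda\ge0$, let
\[
\TV^\lambda(w;J)=\sup\sum_i\big(|w(y_i)-w(x_i)|-\lambda\big),
\]
where the supremum is over all families in $J$.
\end{defi}

This functional is convex in $w$ and lower semicontinuous under pointwise convergence. It vanishes if $2\|w\|_{L^\infty(J)}\le\lambda$, and it equals $\|w'\|_{L^1(J)}$ for $\lambda=0$ and Lipschitz $w$. Moreover, $\TV^{\lambda+\lambda'}(w+\tilde w;J)\le\TV^\lambda(w;J)+\TV^{\lambda'}(\tilde w;J)$.

\begin{theo}[$L^1$ contraction up to the kernel scale]\label{thm:contr}
Let $P$ and $\tilde P$ be solutions with the same kernels, and let $w=P-\tilde P$. For $r>0$, put $\lambda(t)=Mr+2\Lambda M\Gamma(r)t$. Then
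\[
\TV^{\lambda(t)}(w(t,\cdot);\R)\le\|\partial_xw(0,\cdot)\|_{L^1(\R)}\qquad\text{for all }t\in[0,T].
\]
\end{theo}
\begin{proof}
If the initial densities are truncated to $[-n,n]$, the solutions converge pointwise as $n\to\infty$. This follows from Lemma~\ref{lem:comp}(iii) by letting first $d$ and then $r$ tend to infinity. We may therefore assume that the initial densities have compact support. Then $\partial_xw$ has bounded support in $[0,T]\times\R$. Let
\[
H(t)=\sup\sum_i\big(w(t,y_i)-w(t,x_i)-\lambda(t)\big),
\]
with the supremum over all families. Since $H(0)\le\int(\partial_xw(0,\cdot))^+$, it suffices to show that $H$ is nonincreasing and to add the same result for $-w$.

As $|\partial_xw|\le M$, a positive term requires $y_i-x_i>r$. Hence only boundedly many intervals in a bounded set are needed, the supremum is attained, and $H$ is Lipschitz. Fix a time at which $H$ is differentiable, and take a maximizing family with positive terms. We have $x_{i+1}-y_i\ge r$, since otherwise merging the two intervals would increase the sum. Any one endpoint can therefore be moved by up to $r$ in either direction. Maximality and the Lipschitz bound give, for all $z\in\R$,
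\[
w(y_i+z)-w(y_i)\le M(|z|-r)^+,\qquad w(x_i)-w(x_i+z)\le M(|z|-r)^+ .
\]
Thus $\cA w(y_i)$ and $\cA(-w)(x_i)$ are at most $\Lambda M\Gamma(r)$. Transporting the endpoints backward along the characteristics of $P$ gives competitors at earlier times. Both $w$ and $-w$ satisfy \eqref{eq:diff}, so
\[
H'(t)\le\sum_i\big(\cA w(y_i)+\cA(-w)(x_i)-\lambda'(t)\big)\le0.\qedhere
\]
\end{proof}

We write $\langle g\rangle_\delta(x)=\delta^{-1}\int_0^\delta g(x+h)\dd h$ and $\varpi(\delta)=\sup_{0\le h\le\delta}\|q_0(\cdot+h)-q_0\|_{L^1(\R)}$.

\begin{theo}[no oscillations above the kernel scale]\label{thm:meso}
Let $\lambda_k=M(5+4\Lambda T)r_k$. For every bounded interval $J$,
\begin{equation}\label{eq:meso}
\sup_{t\in[0,T]}\TV^{\lambda_k}\big(Q^k(t,\cdot)-Q(t,\cdot);J\big)\to0 .
\end{equation}
Consequently, $\langle q^k\rangle_{\delta_k}\to q$ in $C([0,T];L^1_\loc(\R))$ whenever $\delta_k\to0$ and $\delta_k/r_k\to\infty$.
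\end{theo}
\begin{proof}
Truncating $q_0$ far away leaves $q$ unchanged on $[0,T]\times J$. By Lemma~\ref{lem:comp}(iii), it changes $Q^k$ there by at most $M(2+\Lambda T)r_k$. It is thus enough to prove \eqref{eq:meso} for compactly supported $q_0$, with $\lambda=M(1+2\Lambda T)r_k$ in place of $\lambda_k$.

Apply Theorem~\ref{thm:contr} to $Q^k$ and its spatial translates. Convexity gives $\TV^\lambda(Q^k-\langle Q^k\rangle_\delta;\R)\le\varpi(\delta)$. We also have $\|\langle q\rangle_\delta-q\|_{L^1(\R)}\le\varpi(\delta)$ and $|\partial_x\langle Q^k-Q\rangle_\delta|\le2\|Q^k-Q\|_\infty/\delta$. Therefore
\[
\TV^\lambda(Q^k-Q;J)\le2\varpi(\delta)+C|J|\ell_k/\delta .
\]
Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{eq:meso}. For the last claim, use families of adjacent intervals of length $\delta\le1$ and average over their position. For $w=Q^k-Q$, this gives
\[
\|\langle\partial_xw\rangle_\delta\|_{L^1(J)}\le\TV^{\lambda_k}(w;J+[0,1])+\lambda_k|J|/\delta.\qedhere
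\]
\end{proof}

\section{The Singular Limit Problem in the Strong Topology}\label{sec:limit}
It remains to study the scale of the kernels themselves.

\begin{ass}[rescaled kernels]\label{ass:scaled}
There are fixed kernels $\gamma_\pm$ and numbers $\eps=\eps_k\to0$ such that $\gamma^k_\pm=\eps^{-1}\gamma_\pm(\cdot/\eps)$.
\end{ass}

Except in Section~\ref{sec:onesided}, we also require
\begin{equation}\label{eq:moment}
\int_0^\infty z^\beta(\gamma_-+\gamma_+)\dd z<\infty\quad\text{for some }\beta>1 .
\end{equation}
This implies $\Gamma(r)\le Cr^{-\beta}$ and $r_k\le C\eps^{\beta/(1+\beta)}$.

\begin{notation}[blow-ups and nondegenerate densities]
Let $\Omega$ be the product of $(0,T)$ with an arbitrary bounded interval. Extend $Q^k$ by $Q_0$ for $t<0$, and put
\[
P^k_{t,x}(\tau,\xi)=\eps^{-1}\big(Q^k(t+\eps\tau,x+\eps\xi)-Q^k(t,x)\big).
\]
For $\tau>-t/\eps$, this is a solution with the fixed kernels $\gamma_\pm$. For $\kappa>0$, define the compact set
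\[
S_\kappa=\big\{s\in[0,M]:\ V(s+g,s-g)-V(s-g,s+g)\ge\kappa g\ \text{ for }0\le g\le\kappa\big\}.
\]
Let $\cN$ be the open set of $s\in(0,M)$ such that $\partial_1V-\partial_2V$ has a positive essential infimum on a neighborhood of $(s,s)$. We call a kernel \emph{nonsingular} if its derivative is negative on a set of positive measure, that is, if its measure $\mu$ has a nonzero absolutely continuous part.
\end{notation}

The first lemma shows that, at most points, the mass of $q^k$ in a window of the kernel scale is controlled by $q$ up to an error $K\eps$. The constant $K$ does not depend on the length of the window.

\begin{lem}[mass of short intervals]\label{lem:short}
Let Assumption~\ref{ass:scaled} and \eqref{eq:moment} hold. Suppose that $0<a<b<M$ and that $S=S_\kappa\cap[a,b]$ has positive measure. Then there is $K$ such that, for every $\xi>0$,
\begin{align}
\big|\{(t,x)\in\Omega:\ q(t,x)<a,\ P^k_{t,x}(0,\xi)>b\xi+K\}\big|&\to0,\label{eq:up}\\
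\big|\{(t,x)\in\Omega:\ q(t,x)>b,\ P^k_{t,x}(0,\xi)<a\xi-K\}\big|&\to0.\label{eq:down}
\end{align}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:comp}(iii) with $r=\eps^\theta$, where $\theta>0$ and $(1-\theta)\beta>1$. It shows that changing $q_0$ far away changes $Q^k$ near $\Omega$ by $o(\eps)$. This error is absorbed by increasing $K$. For \eqref{eq:up}, we may thus assume that $q_0$ has compact support.

\step{a}{A Lyapunov functional}
Fix $\alpha\in(0,1)$ with $(1-\alpha)\beta>1+\alpha$. For $0<\theta\le1$, let $\sigma(\theta)$ be the least number with $|S\cap[a,\sigma(\theta)]|=\theta|S|$. Then $\sigma(\theta)\in S$, and $\sigma(\theta)-\sigma(\theta')\ge|S|(\theta-\theta')$ for $\theta\ge\theta'$. For $K\ge M$, define
\[
s(h)=\sigma\big((1+h)^{-\alpha}\big),\qquad\omega(h)=K+\int_0^hs .
\]
The function $\omega$ is increasing and concave. Integrating the inequality for $\sigma$ gives, for $1\le h\le h'$ and $|z|\le h$,
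\begin{align}
\omega(h+z)-\omega(h)-s(h)z&\le-c\,h^{-1-\alpha}\min\{z^2,1\},\label{eq:om1}\\
\omega(h)+\omega(h')-\omega(h+h')&\ge K+\int_0^h\big(s(y)-s(y+h)\big)\dd y\ge K+c\,h^{1-\alpha}.\label{eq:om2}
\end{align}
Here and in (b), the constants $c,C>0$ are independent of $K$ and $k$. Set
\[
H_k(t)=\sup\sum_i\big(Q^k(t,y_i)-Q^k(t,x_i)-\eps\,\omega(h_i/\eps)\big),\qquad h_i=y_i-x_i,
\]
with the supremum over all families. An interval with a positive term has length at least $K\eps/M$ and mass at least $ah_i$. All such intervals therefore lie in a bounded interval $J$ independent of $k$ and $t\le T$. The supremum is attained, $H_k$ is Lipschitz, and $0\le H_k\le\|q_0\|_{L^1}$. At each time of differentiability of $H_k$, select a maximizing family with positive terms.

\step{b}{Dissipation}
We claim that, for $K$ large enough,
\begin{equation}\label{eq:diss}
-H_k'(t)\ge c\sum_i(\eps/h_i)^{1+\alpha}.
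\end{equation}
By scaling, we may take $\eps=1$. Let $e_i=x_{i+1}-y_i$ be the gaps, with the two outer gaps infinite. Merging neighboring intervals cannot increase the sum. Hence $\omega(h_i+e_i+h_{i+1})\ge\omega(h_i)+\omega(h_{i+1})$, and \eqref{eq:om2} gives
\[
Me_i\ge K+c\min\{h_i,h_{i+1}\}^{1-\alpha}.
\]
The numbers $d_i=\min\{h_i,e_{i-1},e_i\}$ therefore satisfy
\begin{equation}\label{eq:gaps}
d_i\ge1,\qquad\sum_id_i^{-\beta}\le C\sum_ih_i^{-(1-\alpha)\beta}.
\end{equation}

Fix $i$, and let $s_i=s(h_i)\in S$ and $u(x)=Q^k(t,x)-s_ix$. Either endpoint of $[x_i,y_i]$ can be moved by up to $d_i$. Maximality, \eqref{eq:om1}, and $|u'|\le M$ imply, for all $z\in\R$,
\[
\max\big\{u(y_i+z)-u(y_i),\ u(x_i)-u(x_i+z)\big\}\le-c\,h_i^{-1-\alpha}\min\{z^2,1\}+M(|z|-d_i)^+ .
\]
Integrate against $\mu_\pm$. With $g_i=c\,h_i^{-1-\alpha}$ and a smaller $c\le\kappa$, we obtain
\[
A_\pm u(y_i)\le-g_i+M\Gamma(d_i),\qquad A_\pm u(x_i)\ge g_i-M\Gamma(d_i).
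\]
Since $v^k=V(s_i-A_-u,\,s_i+A_+u)$ and $s_i\in S_\kappa$,
\begin{equation}\label{eq:spread}
v^k(y_i)-v^k(x_i)\ge V(s_i+g_i,s_i-g_i)-V(s_i-g_i,s_i+g_i)-4\Lambda\Gamma(d_i)\ge\kappa g_i-Cd_i^{-\beta}.
\end{equation}
Now transport the endpoints backward along characteristics. The masses of the intervals do not change, and $s_i$ is a supergradient of $\omega$ at $h_i$. Thus
\[
-H_k'(t)\ge\sum_is_i\big(v^k(y_i)-v^k(x_i)\big)\ge c\sum_ih_i^{-1-\alpha}-C\sum_ih_i^{-(1-\alpha)\beta}.
\]
As $h_i\ge K/M$ and $(1-\alpha)\beta>1+\alpha$, a large $K$ gives \eqref{eq:diss}. We fix such a $K$.

\step{c}{Location of the selected intervals}
Choose $\rho=\eps^\vartheta$ with $\frac{1+\alpha}{2+\alpha}<\vartheta<\frac\beta{1+\beta}$. Then $\eps/\rho\to0$ and $\lambda_k/\rho\to0$. By \eqref{eq:diss}, the selected intervals with $h_i\le\rho$ have total length at most
\begin{equation}\label{eq:shortlength}
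C\rho^{2+\alpha}\eps^{-1-\alpha}\,(-H_k'(t)),
\end{equation}
which tends to zero in $L^1(0,T)$.

Let $E_k(t)$ be the union of the other selected intervals. Cut each of them into $N$ equal pieces. Write $\omega(h)=s_\infty h+\omega_0(h)$, where $s_\infty=\lim_{h\to\infty}s(h)\ge a$. The function $\omega_0$ is positive, nondecreasing, and $o(h)$. Removing a piece $I$ from $[x_i,y_i]$ leaves two possibly degenerate intervals and cannot increase the sum. Hence, for fixed $N$ and uniformly in $t$ and $I$,
\[
\int_Iq^k\ge a|I|-2\eps\,\omega_0(h_i/\eps)=(a-o(1))|I| .
\]
There are at most $N|J|/\rho$ pieces, so Theorem~\ref{thm:meso} gives
\[
\sum_I\Big|\int_I(q^k-q)\Big|\le\TV^{\lambda_k}(Q^k-Q;J)+\lambda_kN|J|/\rho\to0 .
\]
Each piece has length at most $\delta=|J|/N$. If $q_I$ is the mean of $q(t,\cdot)$ on $I$, then
\[
\sum_I\int_I|q-q_I|\le2\|q-\langle q\rangle_\delta\|_{L^1}+\delta\|\partial_x\langle q\rangle_\delta\|_{L^1}\le3\varpi(\delta).
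\]
Letting $k\to\infty$ and then $N\to\infty$, we conclude that
\begin{equation}\label{eq:long}
\int_{E_k(t)}(a-q)^+\dd x\to0\quad\text{uniformly in }t.
\end{equation}

Suppose that $P^k_{t,x}(0,\xi)>b\xi+K$. Since $b\xi+K\ge\omega(\xi)$, the interval $[x,x+\eps\xi]$ meets a selected interval; otherwise it could be added to the family. So $x\in\bigcup_i[x_i-\eps\xi,y_i]$. The part of this union outside $E_k(t)$ has measure at most $1+\xi$ times \eqref{eq:shortlength}, plus $\eps\xi|J|/\rho$. Together with \eqref{eq:long}, this shows that the integral of $(a-q)^+$ over the set in \eqref{eq:up} tends to zero. This proves \eqref{eq:up}.

\step{d}{The lower bound}
For \eqref{eq:down}, set $q_0=M$ far away. Then $\|M-q^k(t,\cdot)\|_{L^1}$ is bounded uniformly in $k$ and $t\le T$, since $\partial_tQ^k$ is uniformly bounded. Use
\[
s(h)=\sigma\big(1-(1+h)^{-\alpha}\big),\qquad\omega(h)=-K+\int_0^hs,
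\]
and reverse the sign of each term in $H_k$. A positive term now forces
\[
h_i\ge K\eps/M,\qquad\int_{x_i}^{y_i}(M-q^k)\ge K\eps+(M-b)h_i .
\]
Thus the supremum is again attained, $H_k$ is Lipschitz and uniformly bounded, and the lengths $h_i$ are uniformly bounded.

The function $\omega$ is convex, and \eqref{eq:om1} and \eqref{eq:om2} hold for $(-\omega,-s)$. Merging two intervals shows that the mass in the gap, which is at most $Me_i$, is at least $\omega(h_i+h_{i+1})-\omega(h_i)-\omega(h_{i+1})$. This gives \eqref{eq:gaps}. The estimates for $u$ hold for $-u$, so \eqref{eq:spread} holds with $x_i$ and $y_i$ interchanged. Convexity gives $-H_k'\ge\sum_is_i(v^k(x_i)-v^k(y_i))$, and hence \eqref{eq:diss}.

In (c), keep only the selected intervals within distance one of the spatial projection of $\Omega$. They lie in a fixed bounded interval. Now $\omega=s_\infty h-\omega_0$ with $s_\infty\le b$, and removal of a piece gives $\int_Iq^k\le(b+o(1))|I|$. The rest of (c) applies with $(q-b)^+$ in place of $(a-q)^+$.
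\end{proof}

We say that a solution $P$ on $\R^2$ has \emph{large-scale slopes in} $[p_-,p_+]\subset[0,M]$ if for each $\eta>0$ there is $K$ such that
\[
(p_--\eta)h-K\le P(t,x+h)-P(t,x)\le(p_++\eta)h+K\qquad\text{for all }t,x\in\R,\ h>0 .
\]

\begin{lem}[Liouville property]\label{lem:liouville}
Let $P$ be a solution on $\R^2$ with large-scale slopes in $[p_-,p_+]$. If $\tilde V\equiv c$ on $[p_-,p_+]$, then $v[P]\equiv c$.
\end{lem}
\begin{proof}
Write $\varrho=\partial_xP$, $W_\pm=W_\pm[\varrho]$, $v=v[P]$, and $c'=\sup v$. We prove $c'\le c$. The bound $\inf v\ge c$ then follows by passing to $-P(t,-x)$ and $-V(b,a)$ and interchanging the kernels.

Replacing $P$ by a limit of its normalized translates, we may assume that $P(0,0)=0$ and $v(0,0)=c'$. From \eqref{eq:HJ},
\begin{equation}\label{eq:DW}
(\partial_t+v\partial_x)W_\pm=\mp\int\varrho(x\pm z)\big(v(x\pm z)-v(x)\big)\dd\mu_\pm(z).
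\end{equation}
By the monotonicity of $V$, it follows that $\dot v\le C(c'-v)$ along every characteristic. Gronwall's inequality shows that $v=c'$ on the backward characteristic from the origin. This characteristic is therefore the line $x=c't$, $t\le0$, and $P$ vanishes on it.

Since $(\partial_t+c'\partial_x)P=\varrho(c'-v)\ge0$, the function $P(t,x+c't)$ is monotone in $t$. It is bounded by $M|x|$ for $t\le0$, so it has a limit $\bar P(x)$ as $t\to-\infty$. Thus $\bar P(x-c't)$ is a solution with large-scale slopes in $[p_-,p_+]$. Its velocity at $t=0$ equals $c'$ at the origin and on $\supp\bar P'$.

Along a subsequence, $\bar P(nx)/n$ converges locally uniformly to a function $\hat P$ with $p_-\le\hat P'\le p_+$. Theorem~\ref{thm:rate} is uniform in the datum, and viscosity solutions are stable under locally uniform limits. Hence $\hat P(x-c't)$ solves the local HJ equation, and
\[
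c'\hat P'=f(\hat P')=c\hat P'\quad\text{a.e.}
\]
This gives $c'=c$ unless $\hat P\equiv0$.

If $\hat P\equiv0$, then $p_-=0$ and $c=V(0,0)$. If $\bar P$ is constant, then $c'=V(0,0)$ as well. Otherwise, note that the mean of $\bar W=W_-[\bar P']$ over $[-n,0]$ tends to zero along the subsequence. So $\bar W(x_j)\to0$ for some $x_j\to-\infty$. For large $j$, let $x_j'$ be the first point of $\supp\bar P'$ in $[x_j,\infty)$. The monotonicity of $\gamma_-$ gives $\bar W(x_j')\le\bar W(x_j)$. Evaluating the velocity at $x_j'$ yields $c'\le V(\bar W(x_j),0)\to c$.
\end{proof}

We can now prove the main theorem.

\begin{theo}[strong nonlocal approximation of entropy solutions]\label{thm:main}
Let Assumptions~\ref{ass:general} and~\ref{ass:scaled} and the moment condition \eqref{eq:moment} hold.
\begin{enumerate}[label=(\roman*)]
\item The velocities converge strongly: $v^k\to\tilde V(q)$ in $L^1_\loc([0,T]\times\R)$.
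\item If $\gamma_-$ and $\gamma_+$ are nonsingular, then
\begin{equation}\label{eq:density}
(q^k-q)\,\one_{\{q\in\cN\cup\{q_{\min},q_{\max}\}\}}\to0\quad\text{in }L^1_\loc([0,T]\times\R).
\end{equation}
In particular, if $(q_{\min},q_{\max})\subset\cN$, then $q^k$, $W^k_-$, and $W^k_+$ converge to $q$ in $L^p_\loc([0,T]\times\R)$ for $1\le p<\infty$.
\end{enumerate}
\end{theo}
\begin{proof}
It suffices to prove the assertions along a subsequence of any given subsequence.

\step{a}{The law of the blow-ups}
Let $\mathcal X$ be the set of admissible functions $P$ on $\R^2$ with $P(0,0)=0$ and $|\partial_\tau P|\le M\|V\|_\infty$. It is compact and metrizable under locally uniform convergence. Choose $(t,x)$ uniformly at random in $\Omega$. Along a subsequence, $(q(t,x),P^k_{t,x})$ converges in law to a random element $(p,P)$ of $[0,M]\times\mathcal X$. It has three properties.
\begin{enumerate}[label=(P\arabic*)]
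\item Almost surely, $P$ is a solution on $\R^2$. Indeed, the solutions on $\{\tau>-n\}$ form a closed set, whose probability tends to one.
\item The law of $(p,P)$ is invariant under the shifts $P\mapsto P(\cdot+\tau,\cdot+\xi)-P(\tau,\xi)$. This follows from a change of variables and the $L^1_\loc$ continuity of translations of $q$ and $\one_\Omega$.
\item We have $\E[P(0,\xi)\mid p]=p\xi$, by testing the weak-star convergence of $q^k$ with $\phi(q)\one_\Omega$ for continuous $\phi$. Hence $W_\pm:=\pm A_\pm P$ have conditional mean $p$ at every point.
\end{enumerate}

\step{b}{Convergence of the velocities}
Let $\mathcal S=\bigcup_nS_{1/n}$. Let $[p_-,p_+]$ be the largest interval in $[0,M]$ that contains $p$ and meets $\mathcal S$ in a null set. By monotonicity,
\[
V(s+g,s-g)-V(s-g,s+g)\ge|\tilde V(s+g)-\tilde V(s-g)| .
\]
So $\mathcal S$ contains every point of $(0,M)$ at which $\tilde V'$ exists and is nonzero. It follows that $\tilde V$ is constant on $[p_-,p_+]$. Moreover, $\cN\subset\mathcal S$, so $p_-=p_+=p$ if $p\in\cN$.

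Apply Lemma~\ref{lem:short} to all rational $0<a<b<M$ and $\kappa=1/n$ for which $|S_\kappa\cap[a,b]|>0$. The conditions in \eqref{eq:up} and \eqref{eq:down} define open subsets of $[0,M]\times\mathcal X$, which thus have probability zero in the limit. By (P2) and continuity, the resulting bounds on the increments of $P$ hold almost surely at all base points and for all lengths. For each rational $b\in(p_+,M)$, there is such a triple with $a>p$. For each rational $a\in(0,p_-)$, there is one with $b<p$. Hence $P$ almost surely has large-scale slopes in $[p_-,p_+]$. Lemma~\ref{lem:liouville} gives $v[P]\equiv\tilde V(p)$, and therefore
\[
\frac1{|\Omega|}\iint_\Omega|v^k-\tilde V(q)|\to\E\big|v[P](0,0)-\tilde V(p)\big|=0 .
\]

\step{c}{The blow-ups are affine where $p\in\cN$}
Assume now that the kernels are nonsingular. We condition on $p\in\cN$ and work at $\tau=0$. For almost every $p$, the conditional law is shift invariant. By (b), $(W_-,W_+)$ takes its values in the level set $Z=\{V=V(p,p)\}$.

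For small $\theta\ge0$, the function $V$ is strictly increasing along the segment from $(p,p+\theta)$ to $(p+\theta,p)$, and $V(p,p)$ lies between its values at the ends. The segment thus contains exactly one point $(a_\theta,b_\theta)$ of $Z$, which depends continuously on $\theta$. Furthermore,
\begin{equation}\label{eq:comonotone}
(a-a_\theta)(b-b_\theta)\ge0\qquad\text{for all }(a,b)\in Z .
\end{equation}
Indeed, $a>a_\theta$ and $b<b_\theta$ would give $V(a,b)\ge V(a_\theta+h,b_\theta-h)>V(p,p)$ for small $h>0$, and the other case is analogous. Since $a_\theta+b_\theta=2p+\theta$, the values of $a_\theta$ or those of $b_\theta$ cover an interval $[p,p+\eta]$ with $\eta>0$. The two cases are symmetric, and we treat the first.

Put $F=W_--a_\theta$, $G=W_+-b_\theta$, and $\chi=\one_{\{F+G>0\}}$. By \eqref{eq:comonotone}, $\chi F=F^+$ and $\chi G=G^+$. The operators $A_-$ and $A_+$ commute, so $A_+F+A_-G=0$. Consequently,
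\begin{align*}
A_+(F^+)(\xi)+A_-(G^+)(\xi)={}&\int\big(F^+(\xi+z)-\chi(\xi)F(\xi+z)\big)\dd\mu_+(z)\\
&+\int\big(G^+(\xi-z)-\chi(\xi)G(\xi-z)\big)\dd\mu_-(z).
\end{align*}
The left side has mean zero by shift invariance. Both integrands on the right are nonnegative, and the first is positive when $F(\xi)F(\xi+z)<0$. By continuity of $F$, almost surely $F(\xi)F(\xi+z)\ge0$ for all $\xi\in\R$ and $z\in\supp\mu_+$.

Let $a_\theta$ run through a countable dense subset of $[p,p+\eta]$. We find that the truncation of $W_-$ to $[p,p+\eta]$ has every $z\in\supp\mu_+$ as a period. This support has positive Lebesgue measure, so the truncation is constant. Since $p_\pm=p$, the mean of $W_-$ over long intervals tends to $p$, and the constant must be $p$. Thus $W_-\le p$, and (P3) gives $W_-\equiv p$.

For $h>0$, the bounded stationary function $\phi=P(0,\cdot+h)-P(0,\cdot)$ now satisfies $A_-\phi=0$. Hence
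\[
0=-2\,\E[\phi(0)A_-\phi(0)]=\int\E|\phi(-z)-\phi(0)|^2\dd\mu_-(z).
\]
Almost surely, $\phi$ has all elements of $\supp\mu_-$ as periods and is constant. Applying this to rational $h$ shows that $P(0,\cdot)$ is linear. Its slope is $W_-=p$, so $P(\tau,\xi)=p\xi-f(p)\tau$.

\step{d}{Damping below the kernel scale}
By (c), $P^k_{t,x}$ converges in measure on $\Omega\cap\{q\in\cN\}$ to the affine function just found, with $p=q(t,x)$. Pass to a subsequence that converges a.e., and fix a point of convergence. Put $\varrho^k=\partial_\xi P^k_{t,x}$. Then $W_\pm[\varrho^k]\to p$ locally uniformly. More generally, the spatial convolution of $\varrho^k-p$ with any $L^1$ function tends to zero locally uniformly.

Along almost every characteristic, the continuity equation reads
\begin{equation}\label{eq:ode}
\dot\varrho^k=-\varrho^k\,\partial_\xi v[P^k_{t,x}]=\varrho^k\big(a^k_-A_-\varrho^k+a^k_+A_+\varrho^k\big),\qquad0\le a^k_\pm\le L .
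\end{equation}
The coefficients are obtained by mollifying $V$ and taking weak-star limits of $\partial_1V$ and $-\partial_2V$ evaluated at the nonlocal terms. Since $p\in\cN$, there is $\kappa>0$ such that, on any given compact set, $a^k_-+a^k_+\ge\kappa$ for large $k$.

Let
\[
m=\sup_{D\text{ compact}}\ \limsup_{k\to\infty}\ \esssup_D\varrho^k,
\]
and suppose that $m>p$. Choose $\vartheta>0$ such that the absolutely continuous part of $\mu_\pm$ has mass at least $\vartheta|\mu_\pm|$. Treating this part and the remainder separately, we obtain, a.e.\ and uniformly on compact sets,
\[
A_\pm\varrho^k\le|\mu_\pm|\big(m-\vartheta(m-p)-\varrho^k\big)+o(1).
\]
Set $m'=m-\vartheta(m-p)/2>0$. By \eqref{eq:ode}, there is $c_0>0$ with the following property: on each compact set and for large $k$, we have $\dot\varrho^k\le-c_0$ wherever $\varrho^k\ge m'$. The constant $c_0$ does not depend on the compact set. Following characteristics over a time interval of length $M/c_0$ gives $\varrho^k\le m'$ a.e.\ on each compact set for large $k$. This contradicts the definition of $m$. Hence $m\le p$.

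By dominated convergence,
\[
\iint_{\Omega\cap\{q\in\cN\}}\ \iint_{(0,1)^2}\big(q^k(t+\eps\tau,x+\eps\xi)-q(t,x)\big)^+\dd\tau\dd\xi\dd t\dd x\to0 .
\]
The continuity of translations yields $(q^k-q)^+\to0$ in $L^1(\Omega\cap\{q\in\cN\})$. On $\{q=q_{\min}\}$ and on $\{q=q_{\max}\}$, the difference $q^k-q$ has a fixed sign. In all three cases, weak-star convergence now gives \eqref{eq:density}. The last assertion follows from the uniform bounds and the fact that $\gamma^k_\pm$ are approximate identities.
\end{proof}

\begin{rem}[scope of the theorem]
For \eqref{eq:LF}, we have $\partial_1V-\partial_2V=2\kappa$, so the densities converge strongly for every flux. For the Engquist--Osher splitting of \cite{KP} with $\tilde V\in C^1$, we have $\cN=\{s\in(0,M):\tilde V'(s)\ne0\}$. Every kernel that is locally absolutely continuous on $(0,\infty)$ is nonsingular, and this includes all convex kernels. The shift used in \cite[Sec.~4.1]{KP} carries the theorem over to data that change sign.
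\end{rem}

\subsection{The One-Sided Model with Arbitrary Monotone Kernels}\label{sec:onesided}
For the traffic model, the nonlocal term converges without a moment or nondegeneracy condition.

\begin{theo}[strong convergence for one-sided velocities]\label{thm:one}
Let Assumptions~\ref{ass:general} and~\ref{ass:scaled} hold with $V(a,b)=U(b)$. Then
\[
W^k_+\to q\quad\text{in }C([0,T];L^1_\loc(\R)).
\]
If $\gamma_+$ is nonsingular, then \eqref{eq:density} also holds.
\end{theo}
\begin{proof}
Write $W=W^k_+$ and $v=v^k$, and let $\mu^k$, $A_+$, and $W_+[\cdot]$ belong to $\gamma^k_+$. For $s\in\R$, put $c=U(s)$, $j=q^k(v-c)$, and $\sigma=\sgn(W-s)$. Then $(\partial_t+c\partial_x)W=-A_+j$ and $\sigma j=-|j|$. Multiplying by $\sigma$ gives the Kruzhkov form of the entropy balance of \cite{CCMS,CDH}:
\begin{equation}\label{eq:kato}
\partial_t|W-s|+\partial_x\big(c|W-s|-W_+[|j|]\big)=-\int\big(|j(x+z)|+\sigma(x)j(x+z)\big)\dd\mu^k(z)\le0 .
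\end{equation}
Testing with a cutoff bounds the right side in $L^1(\Omega)$, uniformly in $k$ and $s\in[0,M]$. If $c$ lies strictly between $v(x)$ and $v(x+z)$, the integrand equals $2q^k(x+z)|v(x+z)-c|$. Keeping only these terms and integrating over $c\in U([0,M])$, we get
\[
\iint_\Omega\int q^k(x+z)\,|v(x+z)-v(x)|^2\dd\mu^k(z)\le C .
\]
Since $|\mu^k|=|\mu_+|/\eps$, identity \eqref{eq:DW} and the Cauchy--Schwarz inequality give
\[
\|\eps(\partial_tv+v\partial_xv)\|_{L^2(\Omega)}^2\le C\eps .
\]

Take the limit $(p,P)$ from step (a) of the preceding proof, which does not use \eqref{eq:moment}. By the last estimate, $v[P]$ is almost surely a distributional solution of Burgers' equation on $\R^2$. It is Lipschitz, so its characteristics are entire straight lines that do not cross. Hence it is constant. It follows that
\[
e_k(t,x):=\int_0^\infty\gamma^k_+(z)\,|v(t,x+z)-v(t,x)|\dd z\to0\quad\text{in }L^1_\loc([0,\infty)\times\R).
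\]
Now $\big|W_+[|j|]-W|v-c|\big|\le Me_k$, and $c|W-s|-W|v-c|=\sigma(f(W)-f(s))$. Thus \eqref{eq:kato} implies
\[
\partial_t|W-s|+\partial_x\big(\sigma(f(W)-f(s))\big)\le\partial_xE_s,\qquad|E_s|\le Me_k\quad\text{for all }s\in\R.
\]
For such approximate entropy inequalities with a Lipschitz flux, the Kuznetsov-type estimate of Bouchut and Perthame \cite[Thm.~2.1]{BP} gives
\[
\sup_{t\le T}\|W(t)-q(t)\|_{L^1(J)}\le\|W(0)-q_0\|_{L^1(J')}+C\varpi_q(\delta)+\frac C\delta\|e_k\|_{L^1((0,T+1)\times J')}.
\]
Here $0<\delta\le1$, $J$ is a bounded interval, $J'$ is a fixed larger one, and $\varpi_q$ is a local $L^1$ modulus of continuity of $q$ in space and time. Let $k\to\infty$ and then $\delta\to0$.

For the last assertion, we may take $\gamma_-=\gamma_+$. The convergence just proved gives $W_+[\partial_\xi P]\equiv p$ almost surely. The last paragraph of step (c), with $\mu_+$ in place of $\mu_-$, and step (d) then prove \eqref{eq:density}.
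\end{proof}

\section{Optimality of the Rate and Failure of Strong Convergence}\label{sec:sharp}
We first show that the order $\ell_k$ in Theorem~\ref{thm:rate} cannot be improved for any sequence of kernels.

\begin{theo}[optimality of the rate]
Let $V(a,b)=a-b$ and $q_0=1+\one_{(0,\infty)}$. There is $c_T>0$, depending only on $T$, such that for all kernels
\[
\|Q^k-Q\|_{L^\infty((0,T)\times\R)}\ge c_T\,\ell_k .
\]
\end{theo}
\begin{proof}
Here $f=0$, $Q=Q_0$, and $v[P]=-AP$ with $A=A_-+A_+$. The function $AQ_0$ equals $\int_{|x|}^\infty\gamma^k_+$ for $x<0$ and $\int_x^\infty\gamma^k_-$ for $x>0$. Thus $Q_0$ is a subsolution, and $\int_{-\ell}^\ell AQ_0=\ell^2$ for $\ell=\ell_k$. Comparing $Q^k$ first with $Q_0$ and then with its own time translates gives $\partial_tQ^k\ge0$. Since $\partial_tQ^k=q^kAQ^k$ and $q^k\ge1$, the function $w=Q^k-Q_0$ satisfies
\[
\partial_tw\ge Aw+AQ_0 .
\]
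Fix $\phi\in C^2_c(\R)$ with $\phi\ge\one_{[-1,1]}$, and let $\phi_\ell=\phi(\cdot/\ell)$. The adjoint of $A$ is given by
\[
A^*\phi_\ell=\int\gamma^k_-(z)\big(\phi_\ell'(\cdot+z)-\phi_\ell'\big)\dd z-\int\gamma^k_+(z)\big(\phi_\ell'(\cdot-z)-\phi_\ell'\big)\dd z .
\]
Hence $\|A^*\phi_\ell\|_{L^1}\le C\int\min\{1,z/\ell\}(\gamma^k_-+\gamma^k_+)\dd z=C\ell$. Testing the inequality for $w$ with $\phi_\ell$ gives $T\ell^2\le C(1+T)\ell\|w\|_\infty$.
\end{proof}

Next we show that strong convergence does not follow from Assumption~\ref{ass:general}. Let
\[
U(b)=-\min\{(b-1)^+,1\},\qquad\gamma^k_+=\eps^{-1}\one_{(0,\eps)},\qquad\eps=\eps_k\to0 .
\]
On $[0,2]$, this is the traffic velocity $\min\{1,2-b\}$ seen from a frame moving with unit speed. The first example below describes a queue released at a traffic light.

\begin{theo}[persistent oscillations]\label{thm:counter}\leavevmode
\begin{enumerate}[label=(\roman*)]
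\item Let $V(a,b)=U(b)$, $\gamma^k_-=\gamma^k_+$, and $q_0=2\cdot\one_{(-\infty,0)}$. Then, for every $t>0$,
\[
\liminf_{k\to\infty}\|q^k(t,\cdot)-q(t,\cdot)\|_{L^1(-t/6,0)}\ge t/30 .
\]
\item Let $\gamma^k_-=\eps^{-4}\one_{(0,\eps^4)}$, let $q_0=1+2\cdot\one_{(-\infty,0)}$, and let
\[
V(a,b)=U(b-1)-\frac{2+U(b-1)}{\max\{a,1\}} .
\]
Then $v^k$ does not converge to $\tilde V(q)$ in $L^1_\loc([0,T]\times\R)$.
\end{enumerate}
\end{theo}
\begin{proof}
Both examples satisfy Assumption~\ref{ass:general} with $M=3$.

(i) The flux is concave on $[0,2]$, with $f'(1-)=0$ and $f'(1+)=-1$. Hence $q=1$ for $-t<x<0$. By scaling, $Q^k(t,x)=x+\eps u(t/\eps,x/\eps)$, where $u(0,x)=-|x|$ and
\begin{equation}\label{eq:u}
\partial_tu=(1+\partial_xu)\min\big\{(u(t,x+1)-u(t,x))^+,1\big\}.
\end{equation}
The function $\bar u(x)=-\dist(x,\{0,-1,-2,\dots\})$ satisfies $\bar u(x+1)\le\bar u(x)$. It is therefore a stationary solution, and Lemma~\ref{lem:comp} gives $u\le\bar u$.

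For a lower bound, let $G(y)=e^y$ for $y\le0$ and $G(y)=1+y$ for $y\ge0$. Put
\[
B(t,x)=-\tfrac14-\tfrac12\dist(x,\mathbb Z)-G(y),\qquad y=-x-t/6 .
\]
We have $B<-|x|$ for $|x|\le\frac12$, and also for $t=0$ and $x\le0$. Define $\underline u=\max\{B,-|x|\}$ for $x\le\frac12$ and $\underline u=-|x|$ for $x\ge-\frac12$. Then $x+\underline u$ is admissible, and $\underline u(0,x)=-|x|$.

Almost everywhere on $\{\underline u=-|x|\}$, we have $\partial_t\underline u=0$, so the subsolution inequality for \eqref{eq:u} holds. Elsewhere, $x<-\frac12$ and $\underline u=B$, and thus
\[
\partial_t\underline u=\tfrac16G'(y),\qquad1+\partial_x\underline u\ge\tfrac12,\qquad\underline u(t,x+1)-\underline u(t,x)\ge G(y)-G(y-1)\ge G'(y)/e .
\]
Since $2e<6$ and $G'\le1$, the inequality holds there too. Hence $u\ge\underline u$.

For integers $1\le n\le t/6-3$, the two barriers give
\[
u(t,-n)-u(t,-n+\tfrac12)\ge\tfrac14-e^{-3}\ge\tfrac15 .
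\]
In the original variables,
\begin{equation}\label{eq:platoon}
\int_{-n\eps}^{(-n+1/2)\eps}\big(1-q^k(t,x)\big)\dd x\ge\frac\eps5\qquad\text{for }1\le n\le\frac t{6\eps}-3 .
\end{equation}
Summing over $n$ proves (i).

(ii) We keep the notation of (i) and mark the objects of the second example with a hat. For $a\ge1$, we have $aV(a,b)=(a-1)U(b-1)-2$. Hence $\hat q=q+1$. We claim that
\begin{equation}\label{eq:close}
\hat Q^k=Q^k+x+2t+O(\eps^2)\quad\text{on }[0,T]\times\R .
\end{equation}
Let $R$ be the inf-convolution \eqref{eq:infconv} of $Q^k$ with $\delta=\eps^2$. At a point of differentiability, $R$ is touched from above by a function $P$ that is a translate of $Q^k$ plus a constant. Differentiating along the characteristic of $P$ gives $\partial_tR+U(A_+P)\partial_xR=0$ there. Since $A_+P\ge A_+R$ at this point, $\partial_tR+U(A_+R)\partial_xR\ge0$. For $\hat R=R+x+2t$, this says
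\[
\partial_t\hat R+V(\partial_x\hat R,A_+\hat R)\,\partial_x\hat R\ge0 .
\]
Semiconcavity gives $W_-[\partial_x\hat R]\ge\partial_x\hat R-M\eps^4/\delta$. Thus $\hat R+C\eps^2(1+t)$ is a supersolution for the second example, and it lies above $\hat Q^k$. The sup-convolution gives the other half of \eqref{eq:close}.

By \eqref{eq:close} and Theorem~\ref{thm:one}, $\hat W^k_+=W^k_++1+O(\eps)$ converges to $2$ in $L^1$ on the sector $-t/6<x<0$, $t<T$. By \eqref{eq:close} and \eqref{eq:platoon}, the integral of $2-\hat W^k_-$ over each interval in \eqref{eq:platoon} is at least $\eps/5-O(\eps^2)$. So $\hat W^k_-$ stays away from $2$ in $L^1$ on the sector. Since $\partial_1V\ge\frac19$ on $[1,3]^2$,
\[
|\hat v^k-V(2,2)|\ge\tfrac19|\hat W^k_--2|-L|\hat W^k_+-2| ,
\]
which proves (ii).
\end{proof}

\begin{rem}[role of the hypotheses and open cases]
The first example shows that Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:one} cannot be extended to the density without an additional hypothesis. It also shows that the scale in Theorem~\ref{thm:meso} is optimal: there $r_k\sim\eps$, and by \eqref{eq:platoon} the limit \eqref{eq:meso} fails with $\lambda_k=\eps/10$. The second example shows that Theorem~\ref{thm:main}(i) fails if the two kernels may shrink at different speeds.

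In the first example, the kernel is singular and $1\notin\cN$. We have not shown that each of the two conditions in Theorem~\ref{thm:main}(ii) is necessary on its own. In particular, convergence of the density at levels outside $\cN$ remains open for general nonsingular kernels. We also do not know whether \eqref{eq:moment} can be removed in the two-sided case.
\end{rem}

\end{document}
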